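# Cell decompositions of the Fulton–MacPherson operads: the Kontsevich–Soibelman conjecture and higher dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of Kontsevich and Soibelman that the canonical resolution of their minimal operad is the cellular chain operad of the Fulton–MacPherson operad $F_2$. The cells are semialgebraic. The proof uses hyperbolic geometry and gives a corresponding decomposition of $F_n$ for every $n$. We also prove that the cell decomposition of $F_n$ proposed by Getzler and Jones, refuted by Tamarkin, exists in every dimension after the cells are moved near infinity.

## 1. Results

Call a decomposition of the spaces $F_n(k)$ *operadic* if the symmetric groups permute its members and the composite of two members is a member.

### Previous work

* Getzler and Jones [GJ] proposed that the Fox–Neuwirth cells and their composites form a CW decomposition of $F_n$. Tamarkin showed that they do not (see [V2]).
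* Kontsevich and Soibelman [KS] introduced the minimal operad $\mathcal M$, which acts on Hochschild complexes of $A_\infty$-algebras. They proved that its bar–cobar resolution $\Omega B\mathcal M$ is a chain model of $F_2$. They conjectured that it is the chain operad of an operadic cell decomposition.
* Salvatore [S] proved the analogous statement with cacti in place of $\mathcal M$. This is the strongest previous result I know. His proof depends on the complex structure of the plane and does not give semialgebraic operadic cells. He observes that the known higher cacti have too large a dimension to work for $n>2$.
* Bottman [Bo] constructed a cellular operad that he conjectured to be isomorphic to $F_2$.

This account, and the claim that the theorems below are new, rest on my recollection of the literature.

### Trees

A *brace tree* $\tau$ on a finite set $A$ is a rooted tree with one white vertex for each element of $A$, and some number $b(\tau)$ of unlabelled black vertices, each with at least two children. Its degree is $|A|-1-b(\tau)$. Write $R_v$ for the set of children of $v$.

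**Convention.** When $n=2$, brace trees are planar, and configurations on a line are taken in the planar order.

An *expansion* of $\tau$ is a brace tree that gives $\tau$ on contracting one edge with at least one black end. The merged vertex is white if one end was white. An *insertion* of $\tau'$ at a white vertex $a$ of $\tau$ replaces $a$ by $\tau'$ and reattaches the children of $a$ to vertices of $\tau'$, keeping their order if $n=2$.

The dg operad $\mathcal M$ has the planar brace trees as a $\mathbb Z$-basis. Its differential is a signed sum of all expansions, and $\tau\circ_a\tau'$ is a signed sum of all insertions [KS].

A *metatree* on $A$ consists of a non-planar rooted tree with leaf set $A$ and at least two inputs at each vertex, a brace tree $\tau_v$ on the inputs of each vertex $v$, and a colour $0$ or $+$ on each internal edge. Its degree is $|E_+|+\sum_v\deg\tau_v$, where $E_+$ is the set of $+$ edges. Three *moves* lower the degree by one:

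1. Expand one label.
2. Contract a $+$ edge, and label the new vertex by an insertion of the upper label into the lower one.
3. Change a colour from $+$ to $0$.

For $n=2$, metatrees form a basis of $\Omega B\mathcal M$. The differential is a signed sum of all moves, and composition is grafting along a new $0$ edge, up to sign.

Write $\mathring F_n(A)$ for $\mathrm{Conf}_A(\mathbb R^n)$ modulo translations and positive dilations, and put
$$M_\tau=\prod_{v\text{ white}}\mathrm{Conf}_{R_v}(\mathbb R^{n-1})\times\prod_{v\text{ black}}\mathring F_{n-1}(R_v).$$
This manifold has dimension $(n-1)(|A|-1)-b(\tau)$.

### Statements

Homology has integer coefficients throughout.

**Theorem A (the Kontsevich–Soibelman conjecture).** *The operad $F_2$ has an operadic regular CW decomposition into semialgebraic cells indexed by metatrees, and there is an isomorphism of dg operads*
$$C_*(F_2)\cong\Omega B\mathcal M .$$
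*It extends to an operadic regular semialgebraic CW decomposition of the Swiss-cheese operad.*

**Theorem B (all dimensions).** *For every $n\ge2$, the operad $F_n$ has an operadic decomposition into semialgebraic pieces*
$$\prod_vM_{\tau_v}\times(0,1)^{E_+},$$
*one for each metatree. The union $F_n^{(p)}$ of the pieces of degree at most $p$ is compact in each arity. The Borel–Moore homology groups $\mathcal B_n(A)=\bigoplus_\tau H_*^{BM}(M_\tau)$ form a strict dg operad, and*
$$\mathcal E_n:=\bigoplus_pH_*(F_n^{(p)},F_n^{(p-1)})\cong\Omega B\mathcal B_n,\qquad H_*(\mathcal E_n)\cong H_*(F_n),$$
*as dg operads and graded operads respectively.*

The spaces $M_\tau$ play the role of higher cacti. In arity $k$ their largest dimension is $(n-1)(k-1)$. This is optimal, being the top degree of $H_*(F_n(k))$.

A *Fox–Neuwirth cell* is obtained by specifying, for each pair of points, the first coordinate in which they differ and the sign of that difference. There are $k!\,n^{k-1}$ such cells in $\mathring F_n(k)$.

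**Theorem C (the Getzler–Jones decomposition).** *For every $n\ge2$ there are $\Sigma_k$-equivariant diffeomorphisms $h_k$ of $\mathring F_n(k)$ such that the images of the Fox–Neuwirth cells, together with their composites, form an operadic CW decomposition of $F_n$. Each $h_k$ can be chosen to be the identity on a prescribed compact set.*

For $n=2$ and $k=3$, this uses 24 generating cells, against 84 in [S].

For $n\geq3$ the pieces in Theorem B need not be cells, and I do not claim that $\mathcal E_n$ is a chain model of $F_n$. Theorem C gives true cells in every dimension, but I do not claim that they are regular or semialgebraic. Higher genus is not treated.

The appearance of brace trees and ribbon graphs in the boundary of moduli spaces of discs and bordered surfaces is known from Willwacher [W] and Costello [Co]. The groups $\mathcal B_n$ are modelled on the higher braces of Calaque and Willwacher [CW]. The new ingredient in Theorems A and B is Theorem 3.1.

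## 2. Background

### Fulton–MacPherson spaces

Fix $n\ge2$, and put $m=n-1$, $F=F_n$ and $I=[0,1]$. For $|A|\ge2$, the space $F(A)$ is the compactification of $\mathring F(A)$ by the directions $(z_i-z_j)/|z_i-z_j|$ and the ratios $|z_i-z_j|/|z_i-z_l|\in[0,\infty]$. Arity one consists of the unit, and there is no arity zero. We use the following standard facts [AS, Ga, LV].

The space $F(A)$ is a compact semialgebraic set and a smooth manifold with corners, with semialgebraic charts and a free $\Sigma_A$-action. Its faces are the images of the compositions $F(A/S)\times F(S)\to F(A)$, which are embeddings. As an operad of sets, $F$ is free on its interiors. Forgetting points is continuous and semialgebraic.

Moreover, $F(A)$ is the iterated real blow-up of the sphere
$$\mathbb S=\Big\{\sum z_i=0,\ \sum|z_i|^2=1\Big\}$$
along the diagonals. Smooth vector fields on $\mathbb S$ tangent to the diagonals therefore lift to smooth fields tangent to the faces. If $t_S$ is a defining function of the face $S$, then $|z_i-z_j|$ is a positive smooth multiple of $\prod_{S\ni i,j}t_S$.

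### Swiss-cheese spaces

We follow [K, §5] and [V1]. Let $H=\mathbb R^m\times(0,\infty)$. The group $G$ of horizontal translations and positive dilations acts simply transitively on $H$. For $2|A|+|R|\ge2$, let $X(A,R)$ be the closure of
$$\big(\mathrm{Conf}_A(H)\times\mathrm{Conf}_R(\mathbb R^m)\big)/G$$
in $F(A\sqcup\bar A\sqcup R)$, where $\bar A$ labels the mirror images of the interior points. It is a compact manifold with corners with semialgebraic charts. Its faces are of two kinds:

* *Collision faces* $X(A/S,R)\times F(S)$, where $|S|\ge2$. Their union is $\partial_0X$.
* *Bubbling faces* $X(A',R'\sqcup\{*\})\times X(A'',R'')$. Their union is $\partial_\infty X$.

These face inclusions are the Swiss-cheese compositions. Put $X^f=X\setminus\partial_\infty X$ and $X(A)=X(A,\emptyset)$. For a singleton $A$, the space $X(A)$ is a point $e$. Collisions make $A\mapsto X(A)$ a right $F$-module. As a module of sets it is free on the complement of $\partial_0X$.

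A *bubble tree* is a brace tree on the blocks of a partition of $A$, in which we also allow legs labelled by $R$ and count them as children. Let $S_v$ be the block at $v$, with $S_v=\emptyset$ for black $v$. Composition embeds $\prod_vX(S_v,R_v)$ in $X(A,R)$, and
$$X(A,R)=\bigsqcup_{\text{bubble trees}}\ \prod_vX^f(S_v,R_v).\tag{2.1}$$

The image in $X^f(S_v)$ of the coordinate at a white vertex is its *cluster*. The forgetful map $p:X(A,R)\to X(A)$ preserves clusters. On trees, it deletes the legs and then repeatedly removes black vertices with fewer than two children.

### Three quoted theorems

**(T1)** A compact semialgebraic set with a continuous semialgebraic function has a semialgebraic triangulation making the function linear on simplices. If a compact semialgebraic set is locally semialgebraically homeomorphic to a half-space, its semialgebraic triangulations are PL manifolds [Sh, SY].

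**(T2)** A compact codimension-zero PL submanifold $Z$ of the boundary of a compact PL manifold has a collar $Z\times I$. Any two regular neighbourhoods of $Z$ are PL ambient isotopic [RS].

**(T3)** Suppose a smooth vector field on a closed manifold has only hyperbolic zeros, every trajectory converges in both time directions, and stable and unstable manifolds are transverse. Then the unstable manifolds are the open cells of a CW decomposition. Such a field is gradient-like [Sm, Me], and the CW statement is in [AM].

## 3. The cylinder theorem

**Theorem 3.1.** *For $|A|\ge2$ there are semialgebraic homeomorphisms*
$$\Phi:F(A)\times I\longrightarrow X(A),$$
*natural in bijections of $A$, such that*
$$\Phi(x,0)=e\circ x,\qquad \Phi(F(A)\times1)=\partial_\infty X(A),\qquad \Phi(x\circ_ay,t)=\Phi(x,t)\circ_ay.$$

For $n=|A|=2$, the space $X(A)$ is Kontsevich's "eye". It is an annulus whose inner circle is $F_2(2)$ and whose outer circle consists of the four cells of $\mathcal M(2)$.

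*Proof.* **Step 1: the finite part.** The function
$$\rho=\max_{a\ne b}\frac{|z_a-z_b|}{|z_a-\bar z_b|}:X(A)\to I$$
is continuous, invariant and semialgebraic. It equals $\tanh(D/2)$, where $D$ is the hyperbolic diameter of the configuration. Every bubbling face of $X(A)$ separates two interior points, so $\rho^{-1}(1)=\partial_\infty X(A)$.

Let $f:X(A)\to F(A)$ forget the mirror points. We claim that
$$(f,\rho):X^f(A)\to F(A)\times[0,1)$$
is bijective.

Write $x\in F(A)$ as $x^0\circ(y_S)$, where $x^0$ is an ordinary configuration of at least two points. Normalise $x^0$ to have diameter one and minimum height zero. The preimages of $x$ in $X^f(A)$ are $e\circ x$, on which $\rho=0$, and the points obtained by raising $x^0$ by some $s>0$. If $h_a$ are the heights in $x^0$, then on the latter points
$$\rho^2=\max_{a\ne b}\frac{|x^0_a-x^0_b|^2}{|x^0_a-x^0_b|^2+4(h_a+s)(h_b+s)}.$$
This decreases strictly from $1$ to $0$ as $s$ runs through $(0,\infty)$, proving the claim. By compactness,
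$$\rho^{-1}[0,c]\cong F(A)\times[0,c]\qquad(0<c<1).\tag{3.1}$$

**Step 2: adding infinity.** Apply (T1) to $\rho$ on the semialgebraic manifold $X(A)/\Sigma_A$. The corner charts show that $Z=\partial_\infty X(A)/\Sigma_A$ is a codimension-zero submanifold of its boundary. For $c$ close to $1$, the set $\rho^{-1}[c,1]$ is a regular neighbourhood of $Z$. By (T2), it is the first half of a collar.

Compressing that collar onto its second half gives a PL homeomorphism from $X(A)/\Sigma_A$ onto $\rho^{-1}[0,c]$, taking $Z$ to $\rho^{-1}(c)$. It is homotopic to the identity, so it lifts equivariantly. Together with (3.1), this gives an equivariant semialgebraic homeomorphism
$$\Psi:F(A)\times I\to X(A),\qquad\Psi(F(A)\times1)=\partial_\infty X(A).$$
Taking closures of complements in the boundaries, we see that $\Psi$ maps
$$N_A=(F(A)\times0)\cup(\partial F(A)\times I)$$
onto $\partial_0X(A)$.

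**Step 3: an extension property.** Every equivariant semialgebraic self-homeomorphism of $N_A$ extends to one of $F(A)\times I$.

Indeed, (T1) and (T2), applied to the quotient, give an equivariant semialgebraic collar of $\partial F(A)$, with coordinate $s$. Choose a PL homeomorphism of the $(s,t)$-square which fixes the side $s=1$ and takes $\{s=0\}\cup\{t=0\}$ onto $\{t=0\}$. It induces a homeomorphism of pairs
$$(F(A)\times I,N_A)\cong(F(A)\times I,F(A)\times0).$$
For the second pair, extend by taking the product with $\mathrm{id}_I$.

**Step 4: induction on arity.** Put $Y(A)=F(A)\times I$ for $|A|\ge2$, and $Y=\{e\}$ in arity one. The rules $e\circ x=(x,0)$ and $(x,t)\circ_ay=(x\circ_ay,t)$ make $Y$ a right $F$-module. As a module of sets it is free on $e$ and the complements of the $N_A$.

Suppose $\Phi$ has been constructed in arities below $|A|$. Since both modules are free, it induces an equivariant bijection $\phi:N_A\to\partial_0X(A)$ commuting with composition. On each closed face, $\phi$ is a product of an earlier $\Phi$ and an identity. Hence $\phi$ is a semialgebraic homeomorphism.

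Extend $\Psi^{-1}\phi$ by Step 3 and compose with $\Psi$. The resulting $\Phi$ extends $\phi$. It takes $F(A)\times1$ onto $\partial_\infty X(A)$, again by taking closures of complements in the boundaries. ∎

## 4. The metatree decomposition

For $S\neq\emptyset$, use $G$ to move the coordinatewise minimum of the interior points to $(0,\dots,0,1)$. This gives a semialgebraic homeomorphism
$$X^f(S,R)\cong X^f(S)\times\mathrm{Conf}_R(\mathbb R^m),$$
which commutes with relabelling and with collisions. Theorem 3.1 and (2.1) now give
$$F(A)\cong\partial_\infty X(A)=\bigsqcup_{\pi,\tau}M_\tau\times\prod_{S\in\pi,\ |S|\ge2}\big(F(S)\times[0,1)\big).\tag{4.1}$$
Here $\pi$ is a partition of $A$ with at least two blocks, and $\tau$ is a brace tree on $\pi$.

Apply (4.1) repeatedly to the factors $F(S)$. We obtain a partition into semialgebraic subspaces
$$F(A)=\bigsqcup_{T,(\tau_v)}\ \prod_vM_{\tau_v}\times[0,1)^{E(T)},\tag{4.2}$$
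indexed by metatrees without colours, where $E(T)$ is the set of internal edges. Specifying which edge coordinates are zero and which are positive defines the *piece* of a metatree.

These coordinates are equivariant, and **composition is grafting along an edge with coordinate zero**. To see this, use $\Phi(x\circ_ay,1)=\Phi(x,1)\circ_ay$. In (4.1), only the cluster containing $a$ changes. A singleton cluster becomes $(y,0)$. Any other cluster $(x_S,t)$ becomes $(x_S\circ_ay,t)$, and induction applies. Thus the decomposition is operadic.

For $|S|\ge2$, cut $X^f(S)$ into the pieces $c\times0$ and $c\times(0,1)$, where $c$ is a piece of $F(S)$. Give them degrees $\deg c$ and $\deg c+1$, and give $e$ degree zero.

A piece of $X(A,R)$ is specified by a bubble tree and a piece $u_S$ for each cluster. Define its degree to be
$$\sum_S\deg u_S+|R|+\#\{\text{white vertices}\}-1-\#\{\text{black vertices}\}.\tag{4.3}$$
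On $\partial_\infty X(A)$ this agrees with the degree of metatrees. Both Swiss-cheese compositions take products of pieces onto pieces, and add degrees.

We define a compact set $[c]\supset c$ recursively. Put
$$[e]=e,\qquad[c\times0]=[c]\times0,\qquad[c\times(0,1)]=[c]\times I.$$
For a piece $c$ with a given bubble tree and cluster pieces $u_S$, put
$$[c]=\prod_{v\text{ white}}p^{-1}[u_{S_v}]\times\prod_{v\text{ black}}X(\emptyset,R_v)\ \subset\ \prod_vX(S_v,R_v).\tag{4.4}$$
Transfer this definition from $\partial_\infty X(A)$ to $F(A)$.

**Lemma 4.1.** *The set $[c]$ is a union of pieces, all of which except $c$ have smaller degree. For a piece $c$ of $F(A)$, those of degree $\deg c-1$ are exactly the pieces obtained by one move.*

*Proof.* Use induction on $|A|$ and examine the factors of (4.4) separately. In a black factor, the one-vertex tree has top degree. The two-vertex trees have degree one less, and give the expansions at that black vertex.

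Consider a white factor $p^{-1}[u]\subset X(S,R)$. The map $p$ sends each piece $w$ into a piece $\bar w$ of $X(S)$, so this factor is a union of pieces. If $p$ removes $\beta$ black vertices, then (4.3) gives
$$\deg w=\deg\bar w+|R|-\beta.$$
So the only piece of top degree is the one-vertex piece over $u$.

A piece of degree one less arises in one of two ways. If $\bar w=u$ and $\beta=1$, we get precisely the expansions at the white vertex. Otherwise $\beta=0$ and $\deg\bar w=\deg u-1$. Writing $u=c_S\times J$, the possibilities are then as follows.

* $\bar w=c'\times J$, where $c'$ is obtained from $c_S$ by one move.
* $J=(0,1)$ and $\bar w=c_S\times0$. This is move 3 on the edge below $c_S$.
* $J=(0,1)$ and $\bar w=c_S\times1$. Then $w$ is obtained by attaching the legs $R$ to vertices of the root label of $c_S$. These are exactly the instances of move 2 on that edge. ∎

## 5. Proof of Theorem A

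Let $n=2$. Write $X(A,r)$ for the component of the Swiss-cheese space with boundary points $y_1<\dots<y_r$.

**Lemma 5.1.** *For $2|A|+r\ge2$, there is a semialgebraic homeomorphism $X(A,r+1)\cong X(A,r)\times I$ whose first component forgets $y=y_{r+1}$. It identifies $X^f(A,r+1)$ with $X^f(A,r)\times(0,1)$.*

*Proof.* By (2.1), a fibre of the forgetful map consists of finitely many open intervals and points. On an interval, $y$ moves between consecutive special points, or $\pm\infty$, on the real line of an existing vertex. At each of the remaining points, $y$ belongs to a new black vertex with two children.

Walk around the planar tree from leg $r$ to the right side of the root, starting from the left side of the root if $r=0$. The points and intervals alternate, and each interval has its two neighbours as limits. So the fibre is a nondegenerate arc. Its endpoints define continuous semialgebraic sections $s_-$ and $s_+$, since they are given by composition with the point $X(\emptyset,2)$.

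For distinct $i,j\in A\sqcup\bar A\sqcup\{1,\dots,r\}$, put
$$f_{ij}=\frac{y-\operatorname{Re}z_i}{|y-z_i|+|z_i-z_j|}.$$
This is a continuous semialgebraic function of a direction and a ratio, so it extends to $X(A,r+1)$.

Consider an interval belonging to a vertex $v$. If $i$ is not at or above $v$, then $f_{ij}$ is constant on it. If $i$ is and $j$ is not, then $f_{ij}=0$. If both are, then in the coordinates of $v$,
$$f_{ij}=\frac{t}{\sqrt{t^2+h^2}+c},\qquad t=y-\operatorname{Re}z_i,$$
with constants $h$ and $c\ge0$. This function is nondecreasing, and strictly increasing if $c>0$. Some pair has $c>0$: take $a,\bar a$ at a white vertex, or labels from different children at a black vertex.

Hence $\ell=\sum f_{ij}$ is strictly increasing on every fibre. Use $(\ell-\ell s_-)/(\ell s_+-\ell s_-)$ as the second component. The result is a continuous semialgebraic bijection of compact spaces. Over $X^f(A,r)$ each fibre has only one open interval, which proves the last assertion. ∎

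The lemma gives $X(S,r)\cong X(S)\times I^r$ over $X(S)$, and $X(\emptyset,r)\cong I^{r-2}$. Induction in (4.4) yields semialgebraic homeomorphisms
$$([c],c)\cong\big(I^{\deg c},(0,1)^{\deg c}\big).$$
By Lemma 4.1, the pieces form regular CW decompositions of $F_2$ and of the Swiss-cheese spaces. They are operadic by §4. The facets of a cell of $F_2$ are given by the three moves.

It remains to compare signs.

**Lemma 5.2.** *Let $K$ be a finite regular CW complex. Let $P$ be an augmented chain complex with a basis $b_c$ indexed by its cells, with $\deg b_c=\dim c$. Suppose that the basis elements of degree zero have augmentation $\pm1$, and that*
$$\partial b_c=\sum_{c'\text{ a facet of }c}\pm b_{c'}.$$
*Then there is a unique isomorphism of augmented complexes $P\to C_*(K)$ with $b_c\mapsto\pm c$.*

*Proof.* The augmentation determines the map in degree zero. Inductively,the image of $\partial b_c$ is a reduced cycle on the sphere $\partial c$ with all coefficients $\pm1$. It is therefore a fundamental cycle, and is the boundary of exactly one orientation of $c$. ∎

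The operad $\mathcal M$ has an augmentation to the commutative operad. Indeed, its degree-zero trees are the iterated binary products, and boundaries of degree-one trees express associativity and commutativity. Hence $\Omega B\mathcal M$ is augmented too.

Distinct moves on a metatree give distinct metatrees. For expansions, the contracted edge is determined because edges of a brace tree are distinguished by the sets of white vertices above them. Lemma 5.2 therefore gives isomorphisms
$$\Omega B\mathcal M(A)\cong C_*(F_2(A)).$$

On both sides, permutations and compositions preserve augmentations and send basis elements to the corresponding basis elements up to sign. Uniqueness in Lemma 5.2, applied to $F_2(A)$ and to each of its faces, shows that the isomorphisms commute with them. This proves Theorem A. ∎

## 6. Proof of Theorem B

By Lemma 4.1, $F^{(p)}$ is compact, and the pieces of degree $p$ are open and closed in $F^{(p)}\setminus F^{(p-1)}$. Degrees add under composition. So $\mathcal E_n$, the first page of the spectral sequence of this filtration, is a dg operad. It is the direct sum of the Borel–Moore homology groups of the pieces.

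### The bar–cobar structure

The ring $H^*(\mathrm{Conf}_R(\mathbb R^m))$ is free abelian. For $m\ge2$ it is generated by the direction classes $\omega_{xy}$ of degree $m-1$, subject to the Arnold relations, which depend only on the parity of $m$ [C]. Poincaré duality, the Künneth formula and (4.2) give
$$\mathcal E_n(A)=\bigoplus_T\ \bigotimes_v\mathcal B_n(\text{inputs of }v)\otimes\bigotimes_{E(T)}L.$$
Here $L$ has generators $+$ in degree one and $0$ in degree zero, and composition is grafting along a $0$ edge.

This is the underlying graded operad of $\Omega\mathcal C$, where $\mathcal C$ is the cofree conilpotent cooperad on the suspension of $\mathcal B_n$ in arities at least two.

By Lemma 4.1, the differential is $D+\delta$, where $D$ comes from moves 1 and 2, and $\delta$ from move 3. In the product coordinates (4.2), $\delta$ is the boundary map of the factors $[0,1)$. It is thus the cobar differential of $\mathcal C$. The derivation $D$ preserves the number of $0$ edges, so it is induced by an endomorphism of $\mathcal C$.

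The equation $(D+\delta)^2=0$ says that this endomorphism is a square-zero coderivation. By Lemma 4.1, its projection to the cogenerators vanishes on trees with three or more vertices. Such a coderivation is exactly the bar differential of a strict dg operad structure on $\mathcal B_n$ [Fr]. Hence $\mathcal E_n\cong\Omega B\mathcal B_n$.

### The homology

For $n=2$, the complex $\mathcal E_n$ is the cellular chain complex. So let $n\ge3$ and $|A|=k$.

The inclusion of complexes $\mathcal B_n(A)\to\Omega B\mathcal B_n(A)$ is a quasi-isomorphism [Fr]. Thus $H_*(\mathcal B_n(A))$ is the second page of the spectral sequence.

The space $M_\tau$ is the interior of the corner $\overline M_\tau=\prod_vX(S_v,R_v)$ of the orientable manifold $X(A)$, in which all white blocks are singletons. Its normal directions correspond to the edges of $\tau$. Lefschetz duality gives
$$\mathcal B_n(A)\cong\bigoplus_\tau H^*(\overline M_\tau)\otimes\det\big(\mathbb Z^{E(\tau)}\big).$$
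The differential is the sum over expansions of the restriction map tensored with wedging by the new edge. This holds up to signs depending only on the bidegree, which do not affect homology.

The generators $\omega_{xy}$ belong to pairs of siblings. Each is pulled back along the direction between any two white vertices at or above $x$ and $y$. It therefore restricts to the class of the corresponding siblings in the expansion. This rule does not depend on $n$.

Bigrade the complex by $b=b(\tau)$ and by the length $j$ of a monomial in the $\omega_{xy}$. We have shown that **its bigraded homology depends only on the parity of $n$**.

We have $0\le b,j\le k-1$. Bidegree $(b,j)$ has filtration degree $p=k-1-b$ and total degree
$$q=m(k-1)-b-(m-1)j=m(k-1-j)+(j-b).$$
The $r$-th differential raises $b$ by $r$ and lowers $q$ by one. It can thus be nonzero only if $r\le k-1$ and $m-1$ divides $r-1$.

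For $m>k$, the spectral sequence therefore degenerates at the second page. Since $H_*(F_n(k))$ is concentrated in degrees divisible by $m$, that page is concentrated on $j=b$.

By the parity statement, the same concentration holds for every $m\ge2$. The second page then lies on the line $q=mp$, leaving no room for differentials or extensions. It is therefore isomorphic to $H_*(F_n)$ as an operad. ∎

## 7. Proof of Theorem C

We realise the Fox–Neuwirth cells as unstable manifolds, and then make the flows compatible with composition.

### 7.1 The Fox–Neuwirth flow

Extend the Fox–Neuwirth decomposition to the sphere $\mathbb S$ by also allowing pairs of points to be equal.

**Lemma 7.1.** *There is a smooth $\Sigma_k$-invariant vector field $\eta$ on $\mathbb S$, tangent to all diagonals, with one hyperbolic zero $p_\sigma$ in each cell $\sigma$. The stable manifold of $p_\sigma$ is $\sigma$. Stable and unstable manifolds are transverse.*

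*Proof.* Put $C=k\sqrt{nk}$ and fix $0<\varepsilon<1/C$. Choose a smooth odd nondecreasing function $g$, with $g(u)\ge u/\varepsilon$ on $[0,\varepsilon]$ and $g=1$ on $[\varepsilon,\infty)$. Choose a smooth even function $w:\mathbb R\to I$, equal to $1$ near zero and to $0$ for $|u|\ge\varepsilon$. Set
$$V_i^a(z)=\sum_l\Big(\prod_{b<a}w(z_i^b-z_l^b)\Big)g(z_i^a-z_l^a),\qquad\eta=V-\langle V,z\rangle z.$$
Then $\sum_iV_i=0$ and $|V|\le C$. Each subsphere on which two given points agree in their first $a$ coordinates is invariant. Hence every cell is invariant.

*Convergence.* We show by induction on $a$ that, along any trajectory, pairs first differing in coordinate $a$ eventually differ there by more than $\varepsilon$. By the induction hypothesis, the weights in $V^a$ are eventually $1$ for pairs agreeing in the earlier coordinates, and $0$ otherwise. For such a pair, with $u=z_i^a-z_j^a\in(0,\varepsilon]$, monotonicity of $g$ gives
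$$\dot u\ge2g(u)-Cu\ge Cu.$$
This proves the assertion.

On a trajectory in $\sigma$, the vector $V$ is therefore eventually a constant $V_\sigma$ depending only on $\sigma$. It lies in the cone on $\sigma$, and the first nonzero difference of each pair has size at least $2$. The trajectory converges to $p_\sigma=V_\sigma/|V_\sigma|$, where these differences have size at least $2/C>\varepsilon$.

*Hyperbolicity.* Near $p_\sigma$ the weights are constant. In coordinate $a$, the derivative $DV$ at $p_\sigma$ is $g'(0)$ times the Laplacian of the graph joining points that agree in their first $a$ coordinates. This graph is a disjoint union of complete graphs.

So $DV$ is symmetric, its kernel is the span of $\sigma$, and its other eigenvalues are at least $2/\varepsilon>C$. The linearisation of $\eta$ is $DV-|V_\sigma|\,\mathrm{id}$, which is hyperbolic.

*Transversality.* If $W^u(p_\sigma)$ meets $\sigma'$, then $p_\sigma\in\overline{\sigma'}$, so $\operatorname{span}\sigma\subset\operatorname{span}\sigma'$. Thus $W^u(p_\sigma)$ is transverse to the invariant subsphere spanned by $\sigma'$ at $p_\sigma$. It is then transverse nearby, and hence everywhere by the flow. ∎

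### 7.2 Behaviour near the boundary

Put $\Delta=\prod_{i<j}|z_i-z_j|$ on $F(k)$. It is a positive smooth multiple of a product of positive powers of all the $t_S$. So $\zeta\log\Delta$ extends smoothly to $F(k)$ whenever $\zeta$ is a smooth field tangent to the faces.

**Lemma 7.2.** *Let $\zeta$ be invariant and tangent to the faces. Suppose that $\psi=\zeta\log\Delta$ has negative upper limit along every forward trajectory in $\partial F(k)$. Then there is a smooth invariant function $u$ such that $\zeta\log(e^u\Delta)<0$ near $\partial F(k)$. The corresponding statement holds for positive lower limits, with the opposite inequality.*

*Proof.* Let $\phi_t$ be the flow, and put $J_t=\int_0^t\psi\circ\phi_s\,ds$. By compactness there is $T_0$ such that each boundary point has $J_t<-1$ for some $t\in[1,T_0]$. Concatenating such intervals shows that $J_T<0$ on the whole boundary for large $T$. Take $u=T^{-1}\int_0^TJ_t\,dt$. Then $\zeta u+\psi=J_T/T$. The positive case is identical. ∎

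The lift of $\eta$ to $F(k)$ satisfies the positive version. Indeed, a boundary trajectory projects to a trajectory converging to some $p_\sigma$ at which at least one pair coincides. For a pair distinct at $p_\sigma$, the function $\eta\log|z_i-z_j|$ tends to zero. For a coincident pair, the estimate in Lemma 7.1 applies in every coordinate near $p_\sigma$, and gives $\eta\log|z_i-z_j|\ge C$. This inequality extends by continuity to the blow-up.

Consequently some invariant function $\Delta_1=e^{u_1}\Delta$ decreases strictly along $-\eta$ at interior points near the boundary.

### 7.3 The induction

Call a smooth field $\xi$ on $F(k)$, tangent to the faces, *good* if:

1. Its zeros are hyperbolic, and every trajectory converges in both directions.
2. At each zero on a face $S$, we have $\xi\log t_S<0$.
3. Stable and unstable manifolds are transverse within each open stratum.

By condition 2, unstable manifolds lie in open strata, and stable manifolds are transverse to the strata.

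The unstable manifolds of a good field form a CW decomposition. To see this, consider the closed manifold
$$\widetilde F=\{(x,(s_S)):s_S^2=t_S(x)\text{ for all faces }S\}.$$
The field lifts smoothly by $\dot s_S=\frac12s_S\,\xi\log t_S$, and the lift satisfies (T3). The closed invariant subset on which all $s_S\ge0$ is a subcomplex homeomorphic to $F(k)$.

It now suffices to construct good invariant fields $\xi_k$ with two properties:

* On each face, $\xi_k$ is the product of the fields of lower arity.
* On the interior, an equivariant diffeomorphism $h_k$ conjugates $-\eta$ to $\xi_k$.

For $k=2$, take $-\eta$. Suppose the fields have been constructed in arities below $k$.

**Extending from the boundary.** The product fields on the faces agree at corners, by associativity. They satisfy conditions 1–3 on each face. Extend them to a smooth invariant field $\zeta$, using corner charts, a partition of unity and averaging.

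At a zero lying in at least two faces, condition 2 already holds, since each normal rate can be computed inside another face. At a zero in only one face, arrange it by adding a large multiple of $-t_S\,\partial/\partial t_S$, cut off equivariantly near its orbit. This does not change the boundary field.

Now $\zeta\log\Delta<0$ at every boundary zero. By Lemma 7.2, some $\Delta_2=e^{u_2}\Delta$ decreases strictly along $\zeta$ at interior points near the boundary.

**Joining the two fields.** Let $\nu$ be an invariant field pointing strictly outward at every face. Since $\nu\log\Delta\to-\infty$ at the boundary, both $\Delta_1$ and $\Delta_2$ decrease along $\nu$ nearby. For $0<\delta_2\ll\delta_1\ll1$, set
$$\xi=\begin{cases}
-\eta&\text{on }Q=\{\Delta_1\ge2\delta_1\},\\
\nu&\text{on }\{\Delta_1\le\delta_1,\ \Delta_2\ge2\delta_2\},\\
\zeta&\text{on }\{\Delta_2\le\delta_2\}.
\end{cases}$$
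On the two intervening regions, use smooth invariant convex combinations of the adjacent fields.

For both $\xi$ and $-\eta$, every interior trajectory starting outside $Q$ crosses $\partial Q$ exactly once in backward time, and tends to $\partial F(k)$ in forward time. The identity of $Q$ therefore extends along trajectories to an equivariant diffeomorphism $h_k$ of $\mathring F(k)$ conjugating the two flows. We may choose $Q$ to contain any prescribed compact set.

**Convergence.** Let $\omega\subset\partial F(k)$ be the forward limit set of a trajectory that leaves $Q$. It contains a zero. Choose such a zero $q$ with smallest unstable dimension.

If $\omega\ne\{q\}$, the trajectory repeatedly comes arbitrarily close to $q$ and then leaves a fixed small neighbourhood. A limit of the exit points lies in $\omega\cap(W^u(q)\setminus\{q\})$. By transversality on the boundary, it converges to a zero of smaller unstable dimension. That zero also lies in $\omega$, a contradiction. So condition 1 holds.

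**Transversality.** By induction and Lemma 7.1, the only remaining intersections are $W^u(p)\cap W^s(q)$ with $p$ in the interior and $q$ in the boundary. All such trajectories cross a fixed level set $\Lambda$ of $\Delta_1$ just outside $Q$.

The group $\Sigma_k$ acts freely on $\Lambda$. By the transversality theorem on the quotient, an equivariant isotopy makes all the $W^u(p)\cap\Lambda$ transverse to all the $W^s(q)\cap\Lambda$. As in [Sm], realise this isotopy by changing $\xi$ in a flow box $\Lambda\times I$ outside $Q$, keeping it transverse to the levels of $\Delta_1$.

The preceding arguments for conjugacy and convergence still apply, and condition 3 now holds. This defines $\xi_k$.

The interior cells of the resulting decomposition are the sets $h_k(\sigma)$. On each face, unstable manifolds are products of unstable manifolds. Hence the decomposition is operadic, and Theorem C follows. ∎

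In particular, for every $n$, the cellular chains of $F_n$ form a quasi-free dg operad over $\mathbb Z$ whose complex of generators is the Fox–Neuwirth complex. This is consistent with Tamarkin's counterexample, because $h_k$ need not extend to the boundary.
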